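\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theo}{Theorem}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Kac}{\mathcal{K}}

\begin{document}
\title{Blocks of $GL(m|n)$ via central characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Marko and Zubkov that describes the blocks of
$GL(m|n)$ in odd characteristic by even and odd linkage. The proof also gives a closed
description of every block.
\end{abstract}
\maketitle

\section*{Introduction}

Two simple modules of a reductive group in characteristic $p$ can extend each other only if
their highest weights are conjugate under the affine Weyl group. This is the linkage
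principle, proved in general by Andersen \cite{and}. The finer partition of the simple
modules into blocks was determined by Donkin \cite{don}. Both results are presented in
\cite[II.6, II.7]{jan}.

We consider the same problem for the supergroup $G=GL(m|n)$, $m,n\geq 1$, over a perfect
field $K$ of characteristic $p>2$. Following Marko \cite{marko}, we say that dominant weights
$\lambda$ and $\mu$ are \emph{even-linked} if they lie in one block of
$G_{ev}=GL(m)\times GL(n)$. They are \emph{simply-odd-linked} if $\mu=\lambda\pm\alpha$ for
a positive odd root $\alpha$ with $p\mid(\lambda+\rho,\alpha)$; the notation is recalled in
Section \ref{s1}. Our purpose is to give a short proof of the following theorem, which was
conjectured in \cite{marko} and proved by Marko and Zubkov \cite{mz}.

\begin{theo}\label{main}
Two dominant weights lie in the same block of $G$ if and only if they can be joined by a
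chain of dominant weights in which any two consecutive terms are even-linked or
simply-odd-linked.
\end{theo}

In \cite{mz} (we refer to the arXiv version of July 2015), necessity comes from a strong
linkage principle for the thickened Frobenius kernels $G_rT$, modelled on Doty \cite{doty}.
That route passes through integrals on finite supergroups, a comparison of induction with
coinduction, non-conjugate Borel supersubgroups and minimal parabolic supersubgroups.
Sufficiency rests on the explicit primitive vectors computed in \cite{marko}.

None of this is needed here. Our main observation is that the chain does not have to be
extracted from a composition series. The center of $G$ and the Casimir elements provide two
invariants of a block, the degree and the core. For atypical weights, an elementary argument
with residues modulo $p$ builds a chain from the equality of these invariants alone. For
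typical weights the Kac supermodules are simple, so only even linkage occurs. Sufficiency
follows from the formula for the quadratic Casimir element.

We take for granted the basic description of $G$-supermodules in terms of $\Dist(G)$ and the
classical theory of $GL(m)\times GL(n)$. The latter includes Donkin's theorem, which is also
used in \cite{mz}. Everything else is proved below.

Several of the ingredients are known. The invariance of the degree and the core is Kujawa's
linkage principle \cite{kuj}, which he obtained from central elements due to Sergeev. We
derive it from a generating function of the type found by Perelomov and Popov \cite{pp};
for superalgebras see \cite{sch}. The term ``core'' is borrowed from characteristic zero
\cite{gs}. The simplicity of typical Kac supermodules goes back to Kac \cite{kac}, and
modular versions are in \cite{marko2,ls,shi}. We prove it by the usual computation with
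Serganova's odd reflections, as in \cite[\S 4]{bk} and \cite{shi}. Two ideas come from
\cite{marko,mz}: odd linkage is detected on the first floor of a highest weight supermodule,
and weights are made dominant by adding multiples of a large power of $p$. Our contribution
is the reduction of necessity to Proposition \ref{atypical}, together with the short proof
of Proposition \ref{odd}.

Section \ref{s1} fixes notation and expresses blocks through Weyl supermodules. Section
\ref{s2} computes central characters. Section \ref{s3} treats odd linkage and typical
weights. Section \ref{s4} treats atypical weights and completes the proof.

\section{Kac and Weyl supermodules}\label{s1}

In this section we recall the highest weight theory of $G$ and compare it with that of
$G_{ev}$.

Put $\bar i=0$ for $1\leq i\leq m$, $\bar i=1$ for $m<i\leq m+n$, and
$\sigma_i=(-1)^{\bar i}$. The weight lattice of the diagonal torus has the basis
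$\epsilon_1,\ldots,\epsilon_{m+n}$ and the form $(\epsilon_i,\epsilon_j)=\sigma_i\delta_{ij}$.
The positive roots $\epsilon_i-\epsilon_j$, $i<j$, define the usual order on weights. Such a
root is odd if $i\leq m<j$, and it is then isotropic. Let $\rho_0$ and $\rho_1$ be the
half-sums of the even and of the odd positive roots, and let $\rho=\rho_0-\rho_1$.

A weight $\lambda=\sum\lambda_i\epsilon_i$ is \emph{dominant} if $\lambda_i\geq\lambda_{i+1}$
for $i\neq m$. Its \emph{degree} is $|\lambda|=\sum_i\lambda_i$, and we also write
$|\lambda|_+=\lambda_1+\cdots+\lambda_m$. We use the shifted coordinates
\[
x_i(\lambda)=\begin{cases}
\lambda_i+m-n-i & \text{if } i\leq m,\\
-\lambda_i+i-m-n-1 & \text{if } i>m.
\end{cases}
\]
Since $x_i(\lambda)=(\lambda+\rho,\epsilon_i)+\frac{m-n-1}{2}$, we have
\begin{equation}\label{shift}
(\lambda+\rho,\epsilon_i-\epsilon_j)=x_i(\lambda)-x_j(\lambda).
\end{equation}

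Let $e_{ij}$ be the matrix units of $\g=\mathfrak{gl}(m|n)$. For a positive odd root
$\alpha=\epsilon_i-\epsilon_j$ put $e_\alpha=e_{ij}$ and $f_\alpha=e_{ji}$. Let $\g_1$ and
$\g_{-1}$ be the spans of the $e_\alpha$ and of the $f_\alpha$, respectively. We use the
following standard facts; see \cite[\S 3]{bk} and \cite[\S\S 2.2--2.3]{kuj}.
\begin{itemize}
\item $\Dist(G)=K\otimes U_{\mathbb Z}$, where $U_{\mathbb Z}$ is the Kostant form of the
complex enveloping superalgebra $U_{\mathbb C}$. Multiplication identifies the superspace
$\Lambda(\g_{-1})\otimes\Dist(G_{ev})\otimes\Lambda(\g_1)$ with $\Dist(G)$.
\item $G$-supermodules are the same as locally finite $\Dist(G)$-supermodules that are sums
of their weight spaces.
\item Supertransposition gives an exact contravariant duality on finite-dimensional
$G$-supermodules, and this duality fixes the simple ones.
\end{itemize}
All supermodules below are finite-dimensional. We do not distinguish a supermodule from its
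parity shift, as this does not affect blocks. A nonzero homogeneous weight vector is
\emph{primitive} if it is killed by all $e_{ij}$ with $i<j$ and by the divided powers of the
even ones.

Given a $G_{ev}$-module $M$, let $\g_1$ act on it by zero and form the \emph{Kac supermodule}
\[
\Kac(M)=\Dist(G)\otimes_{\Dist(G_{ev})\Lambda(\g_1)}M
=\bigoplus_{k=0}^{mn}\Lambda^k(\g_{-1})\otimes M .
\]
The $k$-th summand is a $G_{ev}$-submodule, called the $k$-th \emph{floor}, and $\g_1$ maps
it to the $(k-1)$-st floor. The functor $\Kac$ is exact.

For dominant $\lambda$, let $V_{ev}(\lambda)$ and $L_{ev}(\lambda)$ be the Weyl module and
the simple module of $G_{ev}$. Put $V(\lambda)=\Kac(V_{ev}(\lambda))$. This supermodule is
generated by its one-dimensional $\lambda$-weight space, and its other weights are smaller
than $\lambda$. Hence it has a unique simple quotient $L(\lambda)$.

A primitive vector of weight $\lambda$ in a $G$-supermodule generates over $G_{ev}$ a
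quotient of $V_{ev}(\lambda)$ \cite[II.2.13]{jan}, and $\g_1$ kills this quotient. So over
$G$ the vector generates a quotient of $V(\lambda)$. In particular, the $L(\lambda)$ are all
the simple $G$-supermodules.

Blocks are the classes of the equivalence relation on simple supermodules generated by the
nonvanishing of $\operatorname{Ext}^1_G$. We write $\lambda\sim\mu$ if $L(\lambda)$ and
$L(\mu)$ lie in one block, and $\lambda\approx\mu$ if $\lambda$ and $\mu$ are joined by a
chain as in Theorem \ref{main}.

\begin{lm}\label{weyl}
The equivalence relation $\sim$ is generated by the pairs $(\lambda,\mu)$ such that $L(\mu)$
is a composition factor of $V(\lambda)$. The corresponding statement holds for $G_{ev}$.
\end{lm}
\begin{proof}
The supermodule $V(\lambda)$ is indecomposable, so its composition factors lie in one block.
Conversely, let $0\to L(\mu)\to E\to L(\lambda)\to 0$ be a nonsplit extension with
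$\lambda\neq\mu$. By duality we may assume $\mu\not>\lambda$. Then $\lambda$ is a maximal
weight of $E$, so a nonzero vector of weight $\lambda$ is primitive. It generates $E$
because the extension does not split. Thus $E$ is a quotient of $V(\lambda)$. The same
argument applies to $G_{ev}$.
\end{proof}

\begin{cor}\label{even}
If $\lambda$ and $\mu$ are even-linked, then $\lambda\sim\mu$.
\end{cor}
\begin{proof}
By Lemma \ref{weyl} we may assume that $L_{ev}(\mu)$ is a composition factor of
$V_{ev}(\lambda)$. Then $\Kac(L_{ev}(\mu))$ is a subquotient of $V(\lambda)$, and it maps
onto $L(\mu)$.
\end{proof}

\section{Central elements of $\Dist(G)$}\label{s2}

In this section we compute the action of the Casimir elements on $V(\lambda)$ and read off
an invariant of blocks.

Define elements of $U_{\mathbb Z}$ by
\[
e_{ij}^{[0]}=\sigma_i\delta_{ij},\qquad
e_{ij}^{[k+1]}=\sum_l\sigma_l\,e_{il}\,e_{lj}^{[k]},\qquad
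Z_k=\sum_i e_{ii}^{[k]} .
\]
Thus $e_{ij}^{[1]}=e_{ij}$, and $e_{ij}^{[k]}$ has the same weight and parity as $e_{ij}$.
We claim that
\begin{equation}\label{comm}
[e_{ab},e_{ij}^{[k]}]=\delta_{bi}\,e_{aj}^{[k]}
-(-1)^{(\bar a+\bar b)(\bar i+\bar j)}\delta_{aj}\,e_{ib}^{[k]} .
\end{equation}
Both sides vanish for $k=0$. If the claim holds for $k$, the Leibniz rule gives the required
formula for $k+1$ with the additional term
\[
\Bigl(\sigma_b(-1)^{(\bar a+\bar b)(\bar i+\bar b)}
-\sigma_a(-1)^{(\bar a+\bar b)(\bar i+\bar a)}\Bigr)e_{ib}\,e_{aj}^{[k]} .
\]
Its coefficient is zero both for $\bar a=\bar b$ and for $\bar a\neq\bar b$, which proves
\eqref{comm}.

Summing \eqref{comm} over $i=j$ shows that $Z_k$ is central in $U_{\mathbb C}$, so its image
in $\Dist(G)$ is central. It therefore acts on $V(\lambda)$, and on every composition factor
of $V(\lambda)$, by one scalar $Z_k(\lambda)\in K$. By Lemma \ref{weyl},
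\begin{equation}\label{const}
\lambda\sim\mu\quad\Longrightarrow\quad Z_k(\lambda)=Z_k(\mu)\ \text{ for all }k\geq 0.
\end{equation}

\begin{lm}\label{gen}
Let $F_\lambda(u)=\prod_i(u-x_i(\lambda))^{\sigma_i}\in K(u)$. Then, in $K[[u^{-1}]]$,
\[
1-\sum_{k\geq 0}Z_k(\lambda)u^{-k-1}=\frac{F_\lambda(u-1)}{F_\lambda(u)} .
\]
\end{lm}
\begin{proof}
Let $v$ span the $\lambda$-weight space of $V(\lambda)$, and write $e_{ii}^{[k]}v=a_{i,k}v$.
Consider the terms $\sigma_le_{il}e_{li}^{[k]}v$ of $e_{ii}^{[k+1]}v$. For $l<i$ the term is
zero, because $\lambda$ is the highest weight. For $l=i$ it is $\sigma_i\lambda_ia_{i,k}v$.
For $l>i$ we have $e_{il}v=0$, so by \eqref{comm} the term is
$(\sigma_la_{i,k}-\sigma_ia_{l,k})v$. Hence
\[
a_{i,0}=\sigma_i,\qquad a_{i,k+1}=z_ia_{i,k}-\sigma_i\sum_{l>i}a_{l,k},
\qquad\text{where } z_i=\sigma_i\lambda_i+\sum_{l>i}\sigma_l .
\]
Put $A_i=\sum_ka_{i,k}u^{-k-1}$ and $P_i=1-\sum_{l\geq i}A_l$, so that $P_{m+n+1}=1$. The
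recursion says that $(u-z_i)A_i=\sigma_iP_{i+1}$. Since $P_i=P_{i+1}-A_i$, we obtain
\[
1-\sum_{k\geq 0}Z_k(\lambda)u^{-k-1}=P_1=\prod_i\frac{u-z_i-\sigma_i}{u-z_i}.
\]
Finally, $z_i=x_i(\lambda)$ for $i\leq m$ and $z_i=x_i(\lambda)+1$ for $i>m$.
\end{proof}

For any weight $\lambda$, let $R_+(\lambda)$ and $R_-(\lambda)$ be the multisets of residues
modulo $p$ of the $x_i(\lambda)$ with $i\leq m$ and with $i>m$, respectively. The
\emph{core} of $\lambda$ is the function $c_\lambda:\mathbb F_p\to\mathbb Z$ whose value at
$r$ is the multiplicity of $r$ in $R_+(\lambda)$ minus its multiplicity in $R_-(\lambda)$.

Call $\lambda$ \emph{atypical} if $p\mid(\lambda+\rho,\alpha)$ for some odd root $\alpha$,
and \emph{typical} otherwise. By \eqref{shift}, $\lambda$ is typical exactly when
$R_+(\lambda)$ and $R_-(\lambda)$ are disjoint, that is, when $\sum_r|c_\lambda(r)|=m+n$.

\begin{pr}\label{core}
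If $\lambda\sim\mu$, then $|\lambda|=|\mu|$ and $c_\lambda=c_\mu$. In particular, the
weights in a block are either all typical or all atypical.
\end{pr}
\begin{proof}
All weights of $V(\lambda)$ have degree $|\lambda|$, so the first equality follows from
Lemma \ref{weyl}. The order of the rational function $F_\lambda(u-1)/F_\lambda(u)$ at
$r\in\mathbb F_p$ is $c_\lambda(r-1)-c_\lambda(r)$. By \eqref{const} and Lemma \ref{gen},
the integer-valued function $c_\lambda-c_\mu$ is therefore constant. Its values add up to
$(m-n)-(m-n)=0$, so it is zero.
\end{proof}

\section{Odd linkage and typical weights}\label{s3}

In this section we use the first floor of a Kac supermodule to obtain odd linkage, and the
last floor to describe typical blocks.

\begin{pr}\label{odd}
If dominant weights $\lambda$ and $\mu$ are simply-odd-linked, then $\lambda\sim\mu$.
\end{pr}
\begin{proof}
Put $q(\nu)=(\nu,\nu+2\rho)$, regarded as an element of $K$. Moving the raising operators in
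$Z_2=\sum_{i,j}\sigma_je_{ij}e_{ji}$ to the right gives
\[
Z_2=\sum_i\sigma_ie_{ii}^2+\sum_{i<j}(\sigma_je_{ii}-\sigma_ie_{jj})
+2\sum_{i<j}\sigma_ie_{ji}e_{ij}.
\]
Note that $2\rho=\sum_{i<j}\sigma_i\sigma_j(\epsilon_i-\epsilon_j)$. So if $w$ has weight
$\nu$ and is killed by the even $e_{ij}$ with $i<j$, then
\begin{equation}\label{casimir}
Z_2w=q(\nu)w+2\sum_\beta f_\beta e_\beta w,
\end{equation}
where $\beta$ runs over the positive odd roots. In particular, $Z_2(\nu)=q(\nu)$ for
dominant $\nu$.

Since odd roots are isotropic, the hypothesis is symmetric in $\lambda$ and $\mu$. We may
thus assume that $\mu=\lambda-\alpha$, where $\alpha$ is a positive odd root and
$p\mid(\lambda+\rho,\alpha)$. Then $q(\mu)=q(\lambda)-2(\lambda+\rho,\alpha)=q(\lambda)$.

By Pieri's rule, the character of the first floor $\g_{-1}\otimes V_{ev}(\lambda)$ of
$V(\lambda)$ is the sum of the characters of the $V_{ev}(\lambda-\beta)$, over the positive
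odd roots $\beta$ with $\lambda-\beta$ dominant. Hence this floor has a nonzero direct
summand in the $G_{ev}$-block of $\mu$. Choose a simple submodule $L_{ev}(\nu)$ of that
summand, and let $w$ be its highest weight vector. Corollary \ref{even} gives $\nu\sim\mu$,
and so $q(\nu)=q(\mu)=q(\lambda)$ by \eqref{const}.

Since $Z_2w=q(\lambda)w$ and $p\neq2$, formula \eqref{casimir} now reads
\[
\sum_\beta f_\beta\otimes e_\beta w=0\quad\text{in }\g_{-1}\otimes V_{ev}(\lambda).
\]
The $f_\beta$ are linearly independent, so every $e_\beta w$ is zero. Thus $w$ is primitive,
and $L(\nu)$ is a composition factor of $V(\lambda)$. It follows that $\lambda\sim\nu\sim\mu$.
\end{proof}

\begin{lm}\label{simple}
If $\lambda$ is dominant and typical, then $\Kac(L_{ev}(\lambda))=L(\lambda)$.
\end{lm}
\begin{proof}
Define a linear function $h$ on weights by $h(\epsilon_i)=n(m-i)$ for $i\leq m$ and
$h(\epsilon_j)=m-j$ for $j>m$. It is positive on the even positive roots, and the odd
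positive roots can be numbered $\alpha_1,\ldots,\alpha_{mn}$ so that $h(\alpha_k)=k$. Let
$v_0$ be a highest weight vector of $L_{ev}(\lambda)$, and put $v_k=f_{\alpha_k}v_{k-1}$.

We first show that $e_{\alpha_k}v_{k-1}=0$. This is clear for $k=1$. For $k\geq2$ the vector
lies on floor $k-2$, where all weights satisfy $h\leq h(\lambda)-(1+\cdots+(k-2))$. The value
of $h$ on its weight $\lambda-\alpha_1-\cdots-\alpha_{k-1}+\alpha_k$ exceeds this bound by
one, so the vector is zero.

Write $\alpha_k=\epsilon_i-\epsilon_j$. Among $\alpha_1,\ldots,\alpha_{k-1}$, exactly
$j-m-1$ roots involve $\epsilon_i$ and exactly $m-i$ involve $\epsilon_j$. Therefore
\begin{align*}
e_{\alpha_k}v_k=(e_{ii}+e_{jj})v_{k-1}
&=\bigl(\lambda_i-(j-m-1)+\lambda_j+(m-i)\bigr)v_{k-1}\\
&=(\lambda+\rho,\alpha_k)\,v_{k-1}.
\end{align*}
These scalars are nonzero in $K$. So the supersubmodule generated by $v_{mn}$ contains $v_0$
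and equals $\Kac(L_{ev}(\lambda))$.

Any nonzero vector of $\Kac(L_{ev}(\lambda))$ is sent to a nonzero vector of the last floor
by a suitable monomial in the $f_\alpha$. The last floor is a simple $G_{ev}$-module, because
$\Lambda^{mn}(\g_{-1})$ is one-dimensional. Hence every nonzero supersubmodule contains
$v_{mn}$.
\end{proof}

\begin{pr}\label{typical}
If $\lambda$ is typical and $\lambda\sim\mu$, then $\lambda$ and $\mu$ are even-linked.
\end{pr}
\begin{proof}
Let $\nu$ be any weight in the block of $\lambda$. Then $V(\nu)$ has a filtration with factors
$\Kac(L_{ev}(\eta))$, where $L_{ev}(\eta)$ runs over the composition factors of
$V_{ev}(\nu)$. Each $\eta$ is even-linked to $\nu$, and so it is typical by Corollary
\ref{even} and Proposition \ref{core}. By Lemma \ref{simple}, the composition factors of
$V(\nu)$ are just these $L(\eta)$. Now apply Lemma \ref{weyl}.
\end{proof}

\section{Blocks of $GL(m|n)$}\label{s4}

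It remains to join atypical weights by chains. We begin with Donkin's theorem for
$GL(m)\times GL(n)$, written in the coordinates $x_i$.

\begin{theorem}[{\cite{don}; see \cite[II.7.2]{jan}}]\label{donkin}
Dominant weights $\lambda$ and $\mu$ are even-linked if and only if $|\lambda|=|\mu|$,
$|\lambda|_+=|\mu|_+$, and the following holds for each of the sets $I=\{1,\ldots,m\}$ and
$I=\{m+1,\ldots,m+n\}$ that has at least two elements. If $p^d$ is the largest power of $p$
dividing all $x_i(\lambda)-x_j(\lambda)$ with $i,j\in I$, then the sequences
$(x_i(\lambda))_{i\in I}$ and $(x_i(\mu))_{i\in I}$ agree modulo $p^{d+1}$ up to a permutation.
\end{theorem}

We say that a weight $\mu$ has \emph{defect zero} if each of $R_+(\mu)$ and $R_-(\mu)$
either has size one or contains two different residues. By Theorem \ref{donkin}, a dominant
weight of defect zero is even-linked to every dominant weight with the same $R_+$, $R_-$,
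$|\cdot|$ and $|\cdot|_+$. These four data do not change when we add $2p^N\rho_0$ with
$N\geq1$.

\begin{lm}\label{walk}
Let $\lambda$ be dominant, and let $\beta_1,\ldots,\beta_k$ be pairwise orthogonal positive
odd roots with $p\mid(\lambda+\rho,\beta_s)$ for all $s$. Let
$\nu\in\lambda+\sum_s\mathbb Z\beta_s$. Then, for all large $N$, the weight
$\nu+2p^N\rho_0$ is dominant and $\lambda\approx\nu+2p^N\rho_0$.
\end{lm}
\begin{proof}
Join $\lambda$ to $\nu$ by a finite path with steps $\pm\beta_s$. The $\beta_s$ are isotropic
and orthogonal, so every weight $\eta$ on the path satisfies $p\mid(\eta+\rho,\beta_s)$ for
all $s$. Translation by $2p^N\rho_0$ preserves these conditions, and for large $N$ it makes
all weights on the path dominant. Consecutive terms of the translated path are then
simply-odd-linked. For large $N$ its first term $\lambda+2p^N\rho_0$ is even-linked to
$\lambda$ by Theorem \ref{donkin}.
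\end{proof}

\begin{pr}\label{atypical}
If $\lambda$ and $\mu$ are atypical dominant weights with $|\lambda|=|\mu|$ and
$c_\lambda=c_\mu$, then $\lambda\approx\mu$.
\end{pr}
\begin{proof}
Adding $t(\epsilon_i-\epsilon_j)$ to a weight, where $i\leq m<j$, increases each of $x_i$,
$x_j$ and $|\cdot|_+$ by $t$. It fixes the other coordinates and the degree. If
$x_i\equiv x_j\pmod p$, it also fixes the core.

Choose a positive odd root $\beta$ with $p\mid(\mu+\rho,\beta)$. If $m\geq2$, there is at most
one $t$ modulo $p$ for which all elements of $R_+(\mu+t\beta)$ are equal. The same holds for
$R_-$ if $n\geq2$. Since $p\geq3$, some $\mu+t\beta$ has defect zero. By Lemma \ref{walk} we
may replace $\mu$ by $\mu+t\beta+2p^N\rho_0$, and so assume that $\mu$ has defect zero.

Let $S$ be the intersection of the multisets $R_+(\lambda)$ and $R_-(\lambda)$, and let $S'$
be the corresponding intersection for $\mu$. The equality of cores means that
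\[
R_\pm(\lambda)=C_\pm\sqcup S,\qquad R_\pm(\mu)=C_\pm\sqcup S'
\]
with the same multisets $C_+$ and $C_-$. Thus $S$ and $S'$ have the same size $k$, and
$k\geq1$ by atypicality.

Choose distinct indices $i_1,\ldots,i_k\leq m$ and distinct indices $j_1,\ldots,j_k>m$ such
that $x_{i_s}(\lambda)\equiv x_{j_s}(\lambda)\pmod p$ and these $k$ residues form $S$. The
roots $\beta_s=\epsilon_{i_s}-\epsilon_{j_s}$ satisfy the hypotheses of Lemma \ref{walk}.
Choose integers $t_s$ such that the residues of the $x_{i_s}(\lambda)+t_s$ form $S'$. Then
$\nu=\lambda+\sum_st_s\beta_s$ satisfies
\[
R_+(\nu)=R_+(\mu),\qquad R_-(\nu)=R_-(\mu),\qquad |\nu|=|\mu|.
\]
Summing the elements of $R_+$ gives $|\nu|_+\equiv|\mu|_+\pmod p$. After changing $t_1$ by a
multiple of $p$ we therefore also have $|\nu|_+=|\mu|_+$.

By Lemma \ref{walk}, $\lambda\approx\nu+2p^N\rho_0$ for large $N$. The latter weight is
even-linked to $\mu$, because $\mu$ has defect zero.
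\end{proof}

We can now prove Theorem \ref{main}, in a more precise form.

\begin{theorem}\label{blocks}
The relations $\sim$ and $\approx$ on dominant weights coincide. Moreover:
\begin{enumerate}
\item the block of a typical weight $\lambda$ consists of the weights even-linked to $\lambda$;
\item the block of an atypical weight $\lambda$ consists of all dominant $\mu$ with
$|\mu|=|\lambda|$ and $c_\mu=c_\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{even} and Proposition \ref{odd}, $\lambda\approx\mu$ implies
$\lambda\sim\mu$. If $\lambda$ is typical, the converse and (1) follow from Proposition
\ref{typical}. If $\lambda$ is atypical, then so is every weight with the same core, and
Propositions \ref{core} and \ref{atypical} give
\[
\lambda\sim\mu\quad\Longrightarrow\quad
|\lambda|=|\mu|\ \text{ and }\ c_\lambda=c_\mu
\quad\Longrightarrow\quad\lambda\approx\mu .
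\]
This proves the converse and (2).
\end{proof}

\begin{rem}
Statement (1) is known: Shibata \cite{shi} attributes it to \cite{mz} and strengthens it to
an equivalence of categories. Statement (2) is a converse to Kujawa's linkage principle for
atypical dominant weights, and we are not aware of a reference for it in this generality.
The converse fails for typical weights. For example, let $\alpha$ be the positive root of
$GL(1|1)$ and let $\lambda$ be typical. Then $\lambda$ and $\lambda+p\alpha$ have the same
degree and core, but by (1) they lie in different blocks.
\end{rem}

\end{document}
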